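# Optimal fault-tolerant spanners by one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodwin, Dinitz, Parter and Vassilevska Williams proved that every weighted $n$-vertex graph has a $(2k-1)$-spanner with $O_k(f^{1-1/k}n^{1+1/k})$ edges that tolerates $f$ vertex faults, and likewise for edge faults. The simplest proof so far, due to Bodwin and Patel, builds a blocking set, extracts a high-girth subgraph by random sampling, and invokes the Moore bound. We prove the theorem from the definitions with a single induction on the radius of a ball. The proof uses no probability, no cycles and no outside result, and it treats vertex and edge faults together. It also applies to bounded-degree faults, where it reduces the known dependence on $k$ from exponential to quadratic.

## 1. The theorem and its history

Graphs are finite, simple and undirected, with edge weights $w\ge 0$. For a set $X$ of vertices and edges, $G-X$ is the graph left after deleting them. Deleting a vertex also destroys its incident edges.

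A *fault set* is a set of at most $f$ vertices in the vertex model, and a set of at most $f$ edges in the edge model. A spanning subgraph $H$ of $G=(V,E,w)$ is an *$f$-fault-tolerant $t$-spanner* if

$$\operatorname{dist}_{H-F}(x,y)\le t\cdot \operatorname{dist}_{G-F}(x,y)$$

for every fault set $F$ and all vertices $x,y\notin F$.

**Theorem 1.** *Let $k,f\ge1$ be integers. In either model, every weighted $n$-vertex graph has an $f$-fault-tolerant $(2k-1)$-spanner with at most*

$$2k^2\,(f+1)^{1-1/k}\,n^{1+1/k}$$

*edges. The fault-tolerant greedy algorithm produces one.*

This is the main theorem of Bodwin, Dinitz, Parter and Vassilevska Williams [1, Theorem 1], for the same algorithm, with $O(k^2)$ in place of their factor $2^{O(k)}$. They also show that, for vertex faults and fixed $k$, the bound is optimal under Erdős's girth conjecture.

(The statement in [1] allows real weights without negative cycles. This amounts to $w\ge0$: a negative undirected edge can be traversed back and forth, and a negative distance can never satisfy the spanner inequality with $t>1$.)

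**Previous results.**

- The first bounds for general graphs are due to Chechik, Langberg, Peleg and Roditty [2], followed by Dinitz and Krauthgamer [3].
- The proof in [1] regularizes the greedy spanner and counts pairs of walks that avoid inductively chosen "blockades".
- Bodwin and Patel [4] gave the simplest proof I know of, and obtained $O(f^{1-1/k}n^{1+1/k})$ with an absolute constant. Efficient constructions followed [5, 6, 7].
- For edge faults and $k\ge3$, Bodwin, Dinitz and Robelle [8] obtained a better dependence on $f$ by a longer argument.
- Bodwin, Haeupler and Parter [9] extended the bound of [1] to faulty edge sets of maximum degree $f$, with a factor at least exponential in $k$.

**What is new.** The main contribution is the size analysis in Section 2, which consists of one charging rule and one lemma. As a by-product, Section 3 replaces the exponential factor of [9] by $O(k^2)$. To my knowledge this is the first such bound that is polynomial in $k$. Section 4 compares the proof with [4] and credits related ideas.

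## 2. Proof of Theorem 1

### The greedy algorithm

The algorithm is that of [1]. Start with $H=(V,\emptyset)$ and scan the edges in order of nondecreasing weight. Add $e=uv$ to $H$ if some fault set $F_e$, containing none of $u,v,e$, satisfies

$$\operatorname{dist}_{H-F_e}(u,v)>(2k-1)\,w(e).$$

Fix one such $F_e$ for each added edge.

The output is a fault-tolerant spanner. Indeed, for any fault set $F$, each edge $e$ of $G-F$ either lies in $H-F$ or has a replacement path there of weight at most $(2k-1)w(e)$. Apply this to each edge of a shortest path in $G-F$.

A *stage* is the graph $H$ at some moment of the run. Edges added before $e$ weigh at most $w(e)$, so:

> $(\ast)$ If $J$ is the stage just before $e=uv$ is added, then $J-F_e$ has no $u$–$v$ path with at most $2k-1$ edges.

### The charging rule and the lemma

**When an edge is added, give it to the endpoint that currently owns fewer edges**, breaking ties arbitrarily.

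We show that a vertex that owns many edges has a large ball around it, even after some deletions. Let $B_i(u,K)$ be the set of vertices that $u$ can reach in the graph $K$ using at most $i$ edges. Fix an integer $r\ge1$ and put $q=(f+1)r$.

**Lemma.** *Let $1\le i\le k$, and suppose $u$ owns at least $ikq$ edges of a stage $J$. Let $X$ be a set of vertices and edges with $u\notin X$ and $|X|\le(k-i)q$. Then*

$$|B_i(u,J-X)|\ \ge\ q\,r^{\,i-1}.$$

*Proof.* We use induction on $i$. Deleting an edge, or a vertex other than $u$, destroys at most one edge at $u$. So for $i=1$, the vertex $u$ keeps at least $kq-(k-1)q=q$ neighbours.

Let $i\ge2$. Start from $K_0=J-X$ and perform the following step for $j=1,\dots,r$. Take the newest edge $e_j=uv_j$ that $u$ owns in $K_{j-1}$, rewind to the stage $J_j$ just before $e_j$ was added, and put

$$X_j=X\cup F_{e_1}\cup\dots\cup F_{e_j},\qquad K_j=J_j-X_j.$$

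*Each $v_j$ has a large ball.* Step $j$ costs $u$ at most $f+1$ of its owned edges, namely $e_j$ and those destroyed by $F_{e_j}$. Including the edges destroyed by $X$, it loses at most $(k-i)q+r(f+1)\le kq$ in all. So $u$ owns at least $(i-1)kq>0$ edges of every $K_j$, and in particular all $r$ steps are possible.

Since $e_j$ was given to $u$, the vertex $v_j$ also owns at least $(i-1)kq$ edges of $J_j$. Moreover $v_j\notin X_j$ and $|X_j|\le(k-i+1)q$. By induction,

$$|B_{i-1}(v_j,K_j)|\ \ge\ q\,r^{\,i-2}.$$

*Step $j$ removes that ball from the ball of $u$.* The balls $B_{i-1}(v_j,K_j)$ and $B_i(u,K_j)$ are disjoint by $(\ast)$. Both lie in $B_i(u,K_{j-1})$, because $K_{j-1}$ contains $K_j$ and $e_j$. Thus each of the $r$ steps shrinks the ball of $u$ by at least $qr^{i-2}$ vertices, and $|B_i(u,K_0)|\ge qr^{i-1}$. ∎

### Counting the edges

If $n\le f+1$, the bound of Theorem 1 is at least $n^2$ and there is nothing to prove. Otherwise choose an integer $r$ with

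$$\Big(\frac n{f+1}\Big)^{1/k}<r\le 2\Big(\frac n{f+1}\Big)^{1/k}.$$

Then $qr^{k-1}=(f+1)r^k>n$. By the lemma with $i=k$ and $X=\emptyset$, every vertex owns fewer than $k^2q$ edges. Hence

$$|E(H)|\le k^2(f+1)\,r\,n\le 2k^2(f+1)^{1-1/k}n^{1+1/k}.$$

This proves Theorem 1. ∎

## 3. The same proof for bounded-degree faults

The proof only needs a fault set to destroy few edges *at each surviving vertex*. For $X\subseteq V\cup E$, define its *load* by

$$\lambda(X)=\max_{x\in V\setminus X}\big(\deg_G(x)-\deg_{G-X}(x)\big),$$

with $\lambda(X)=0$ if no vertex survives.

**Theorem 2.** *Let $k,f\ge1$ be integers. Every weighted $n$-vertex graph $G$ has a spanning subgraph $H$ with at most $2k^2(f+1)^{1-1/k}n^{1+1/k}$ edges such that*

$$\operatorname{dist}_{H-F}(x,y)\le(2k-1)\operatorname{dist}_{G-F}(x,y)$$

*for every $F\subseteq V\cup E$ with $\lambda(F)\le f$ and all vertices $x,y\notin F$.*

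*Proof.* Run the greedy algorithm with the sets of load at most $f$ as the fault sets. Correctness and $(\ast)$ hold for any family of fault sets.

In the lemma, replace the hypothesis $|X|\le(k-i)q$ by $\lambda(X)\le(k-i)q$. Its proof used the sizes of deleted sets in exactly two ways.

1. The set $X$ destroys at most $(k-i)q$ edges at $u$, and each $F_{e_j}$ destroys at most $f$. This now holds by the definition of load, since $u$ belongs to none of these sets.
2. The set $X_j$ is admissible for the induction. An edge destroyed by $Y\cup Z$ is destroyed by $Y$ or by $Z$, so $\lambda(Y\cup Z)\le\lambda(Y)+\lambda(Z)$. Therefore $\lambda(X_j)\le\lambda(X)+rf\le(k-i+1)q$, as required.

The rest of the lemma and the final count are unchanged. ∎

An edge set has load at most $f$ exactly when its maximum degree is at most $f$. So Theorem 2 covers the degree-fault-tolerant spanners of [9]. Bodwin and Lopez [10] recently proved an unconditional lower bound of $\Omega(f^{1-1/k}n^{1+1/k})$ for these spanners, and noted a remaining gap of $\exp(k)$. Theorem 2 reduces that gap to $O(k^2)$.

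Some dependence on $k$ is necessary in Theorem 2, as the hypercube shows (compare the certificate lower bounds in [9, 11]). Take $n=2^k$ and $f=1$. For any edge $e$, the other edges parallel to $e$ form a matching whose failure makes $e$ a bridge. So all $kn/2$ edges must be kept, while $f^{1-1/k}n^{1+1/k}=2n$.

## 4. Comparison and credit

Both the Bodwin–Patel proof [4] and the present one start from the greedy algorithm and $(\ast)$. Written out from the definitions, theirs then has four steps.

1. Convert the sets $F_e$ into a blocking set for the cycles of length at most $2k$.
2. Sample about $n/(2f)$ vertices, delete the blocked edges, and compute expectations. This gives a subgraph of girth greater than $2k$ with $\Omega(|E(H)|/f^2)$ edges.
3. Pass to a subgraph of large minimum degree.
4. Count the vertices of a ball in that subgraph.

Steps 3 and 4 are the standard proof of the Moore bound, which [4] quotes.

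Here the one-sentence charging rule takes the place of step 3, and the lemma takes the place of step 4. Steps 1 and 2 are not needed. The whole fault-tolerant argument therefore has the same two-step shape as the Moore bound alone.

The lemma also explains the exponent of $f$ directly. Up to factors of $k$, owning $q$ edges multiplies the size of the ball by $q$ on one hop and by $q/(f+1)$ on each of the other $k-1$ hops. Hence $q^k/(f+1)^{k-1}\le n$.

The reduction in [4] does give two things that this proof does not: a constant independent of $k$, and a bound in terms of the true extremal function for girth. Neither is part of the theorem of [1]. By the hypercube example, no argument that also covers the faults of Theorem 2 can give a constant independent of $k$.

Several ingredients have precedents, although no result from these papers is used in the proofs above.

- The greedy spanner is due to Althöfer et al. [12]. Its fault-tolerant version and the sets $F_e$ come from [1, 4].
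- Popova and Tzalik [13] analyse fault-free greedy processes using the disjointness of the balls at the two ends of a new edge, in their "neighborhood exchange lemma". They and Parter, Popova and Tzalik [14] handle faults through blocking sets, together with spread path systems in [14].
- Deleting a last edge together with its fault set, and then recursing, appears in Parter and Tzalik's analysis of connectivity certificates [11]. That paper also considers mixed vertex and edge faults of bounded degree.
- The charging rule is the familiar greedy rule of online load balancing, and it works here much as union by rank does.

The new point is that this rule lets the balls be grown *backwards in time*. When the run is rewound to an edge owned by $u$, its other endpoint owns at least as many edges as $u$ does. The fault sets met along the way can then simply be deleted.

## References

1. G. Bodwin, M. Dinitz, M. Parter, V. Vassilevska Williams. *Optimal vertex fault tolerant spanners (for fixed stretch).* SODA 2018. arXiv:1710.03164.
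2. S. Chechik, M. Langberg, D. Peleg, L. Roditty. *Fault tolerant spanners for general graphs.* SIAM J. Comput., 2010.
3. M. Dinitz, R. Krauthgamer. *Fault-tolerant spanners: better and simpler.* PODC 2011. arXiv:1101.5753.
4. G. Bodwin, S. Patel. *A trivial yet optimal solution to vertex fault tolerant spanners.* PODC 2019. arXiv:1812.05778.
5. M. Dinitz, C. Robelle. *Efficient and simple algorithms for fault-tolerant spanners.* PODC 2020. arXiv:2002.10889.
6. G. Bodwin, M. Dinitz, C. Robelle. *Optimal vertex fault-tolerant spanners in polynomial time.* SODA 2021.
7. M. Parter. *Nearly optimal vertex fault-tolerant spanners in optimal time: sequential, distributed, and parallel.* STOC 2022.
8. G. Bodwin, M. Dinitz, C. Robelle. *Partially optimal edge fault-tolerant spanners.* SODA 2022. arXiv:2102.11360.
9. G. Bodwin, B. Haeupler, M. Parter. *Fault-tolerant spanners against bounded-degree edge failures: linearly more faults, almost for free.* SODA 2024. arXiv:2309.06696.
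10. G. Bodwin, A. Lopez. *Unconditional lower bounds for degree fault tolerant spanners.* ESA 2026. arXiv:2607.07576.
11. M. Parter, E. Tzalik. *Connectivity certificate against bounded-degree faults: simpler, better and supporting vertex faults.* SOSA 2025. arXiv:2411.11054.
12. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. *On sparse spanners of weighted graphs.* Discrete Comput. Geom., 1993.
13. E. Popova, E. Tzalik. *New greedy spanners and applications.* arXiv:2603.17085, 2026.
14. M. Parter, E. Popova, E. Tzalik. *New fault-tolerant $(\alpha,\beta)$-spanners.* arXiv:2610.33934, 2026.
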